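\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathcal Q}

\title[Additive energies on spheres by a sieve]{Additive energies on spheres in $\Z^4$:\\ a short sieve proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a set of integer points on the sphere $|x|^2=m$ in four dimensions. We give a short elementary proof of Mudgal's bounds for the $s$-fold additive energy of $A$, with a better exponent for every $s\ge2$. In particular, $a_1+a_2=a_3+a_4$ has $O_\epsilon(m^\epsilon|A|^{9/4})$ solutions in $A$; the previous exponent was $7/3-1/2766$. The proof applies Cauchy--Schwarz to residue classes modulo many primes. It uses no incidence theorem and no Balog--Szemer\'edi--Gowers theorem.
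\end{abstract}

\maketitle

\section{Introduction}

Throughout, $m$ is a positive integer, $S=\{x\in\Z^4:|x|^2=m\}$, and $A\subseteq S$ has $N\ge1$ elements. Let $r_s(n)$ be the number of $s$-tuples in $A^s$ with sum $n$. The energy
\[
E_s=\sum_n r_s(n)^2
\]
counts the solutions of $a_1+\dots+a_s=a_{s+1}+\dots+a_{2s}$ in $A$. We write $X\lesssim Y$ if $X=O_{s,\epsilon}(m^\epsilon Y)$ for every $\epsilon>0$. Since $N=O(m^2)$, we have $\log(2N)\lesssim1$.

\subsection*{Previous results}
Bourgain and Demeter \cite{BD} proved $E_2\lesssim N^{7/3}$ and conjectured $E_2\lesssim N^2$. The exponent $7/3$ is a natural threshold, since it is sharp for the paraboloid. Mudgal \cite[Theorem 1.2]{M} broke this threshold. His main theorem states that
\begin{equation}\label{mudgal}
E_s\lesssim N^{2s-2+1/6+(1-c)6^{1-s}}\qquad(s\ge2,\ c=1/461).
\end{equation}
For $s=2$ the exponent is $7/3-1/2766$. His proof uses the incidence theorem of Fox, Pach, Sheffer, Suk and Zahl \cite{FPSSZ}, both for hyperplanes and for spheres. It then decomposes $A$ into two parts and applies Shkredov's higher-energy version of the Balog--Szemer\'edi--Gowers theorem \cite{Sh}.

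I know of no other proof of \eqref{mudgal}, and of no improvement for general $A$. For very dense $A$, the Bourgain--Demeter bounds $E_2\lesssim m^2$ and, for $s\ge3$, $E_s\lesssim mN^{2s-3}$ are stronger \cite{BD,BD2}. Near-optimal energy bounds were recently obtained for convex plane curves by Cushman, Demeter and Wu \cite{CDW}, and for algebraic surfaces in $\mathbb R^3$ by Jing and Wu \cite{JW}. These do not cover spheres in $\mathbb R^4$.

\subsection*{What is new}

\begin{theorem}\label{main}
For every $s\ge2$,
\[
E_s\lesssim N^{2s-2+\theta_s},\qquad\text{where}\quad
\theta_s=\frac19+\frac5{36}\Big(\frac7{25}\Big)^{s-2}.
\]
\end{theorem}

We have $\theta_2=1/4<1/3-1/2766$, and $\theta_s\le3/20<1/6$ for $s\ge3$. So Theorem~\ref{main} implies \eqref{mudgal} for every $s$, with a power saving.\footnote{The recursion $E_s\lesssim N^{(12s-7)/8}E_{s-1}^{1/4}+N^{2s-2}$ in the arXiv version of \cite{M} divides the excess over $2s-2+1/6$ by $4$ at each step, rather than by $6$. As written, it gives $\frac{1-c}{6}4^{2-s}$ in place of $(1-c)6^{1-s}$. Theorem~\ref{main} gives \eqref{mudgal} as stated.} It does not reach the conjectured value $\theta_s=0$.

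The proof consists of two lemmas and one inequality, all proved below. It quotes only Chebyshev's bound for the $D$th prime and the classical divisor bound for the number of solutions of $X^2+bY^2=k$.

The idea is to use the residue classes of $\Z^4$ modulo a prime as a cell decomposition. A lattice point that is not on a given sphere lies on it modulo only a few primes, which controls how spheres meet cells. Moreover, two distinct points share a cell for only a few primes. Using $D$ primes at once therefore saves a factor $D$ in the contribution of popular differences.

The fact that a nonzero integer has few prime factors is used here as in Gallagher's larger sieve \cite{G}. Lemma~\ref{circle} is well known. The estimate in Lemma~\ref{rich} is essentially the one obtained from incidence theory in \cite{BD} and \cite[Proposition 6.1]{M}. Our proof of it is an arithmetic version of the cutting argument of Clarkson et al.\ \cite{CEGSW}. In Proposition~\ref{key} we apply Cauchy--Schwarz over cells and then pass from sums to differences, as Jing and Wu \cite{JW} do with a polynomial partition.

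\section{Preliminaries}

Fix $s\ge2$. For $h\in\Z^4$, define the slice $A_h$ and its size by
\[
A_h=A\cap(S+h),\qquad \rho(h)=|A_h|.
\]
Since $A\subseteq S=-S$,
\begin{equation}\label{rho}
\rho=1_A*1_S,\qquad r_2(h)\le\rho(h),\qquad |A\cap(A+h)|\le\rho(h).
\end{equation}

Let $\Q_D$ be the set of the first $D$ primes. By Chebyshev's bound, they are all $O(D\log 2D)$. We shall always have $D\lesssim N$, so $q\lesssim D$ for $q\in\Q_D$. Put $L=\log_2(4s^2m)\lesssim1$. We use two facts about congruences.

\begin{enumerate}
\item[(a)] Let $z\in\Z^4$ with $|z|\le2s\sqrt m$. If $z\notin S$, then $|z|^2\equiv m\pmod q$ for at most $L$ primes $q$. If $z\ne0$, then $z\equiv0\pmod q$ for at most $L$ primes $q$.
\item[(b)] For every prime $q$, the equation $x\cdot x=m$ has at most $2q^3$ solutions in $\F_q^4$, and at most $2q^2$ on any affine hyperplane.
\end{enumerate}

Fact (a) holds because a nonzero integer of absolute value at most $4s^2m$ has at most $L$ prime factors. Fact (b) is trivial for $q=2$. For odd $q$, a subspace $V\subseteq\F_q^4$ of dimension at least $3$ is not contained in $V^\perp$, so it contains a vector $v$ with $v\cdot v\ne0$. Each line in direction $v$ contains at most two solutions, and (b) follows.

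\begin{lemma}\label{circle}
There is a number $K$ with $1\le K\lesssim1$ such that $|A_h\cap A_{h'}|\le K$ for all distinct nonzero $h,h'\in\Z^4$.
\end{lemma}

\begin{proof}
Suppose the intersection is nonempty, so that $|h|,|h'|\le2\sqrt m$. Each of its points $x$ satisfies
\[
2x\cdot h=|h|^2,\qquad 2x\cdot h'=|h'|^2.
\]
A relation $h'=th$ would force $t=t^2$, so $h$ and $h'$ are linearly independent. The two equations fix the orthogonal projection $z$ of $x$ onto their span.

By Cramer's rule there are nonzero $u,v\in\Z^4$, of length at most $(2m)^{O(1)}$, orthogonal to $h$, to $h'$ and to each other. The point $x$ is determined by the integers $X=|v|^2(x\cdot u)$ and $Y=x\cdot v$. By Pythagoras,
\[
X^2+bY^2=k,\qquad\text{where}\quad b=|u|^2|v|^2,\quad k=|u|^2|v|^4(m-|z|^2).
\]
Here $k\le(2m)^{O(1)}$ is a nonnegative integer independent of $x$. If $k=0$, there is one solution. Otherwise there are at most $6\tau(k)\lesssim1$, where $\tau$ is the divisor function. Indeed, the ring of integers of $\mathbb Q(\sqrt{-b})$ has at most $\tau(k)$ ideals of norm $k$ and at most six units.
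\end{proof}

\section{Few slices are large}

\begin{lemma}\label{rich}
For $\mu\ge4K$,
\[
\sum_{h:\,\rho(h)>\mu}\rho(h)\lesssim N+\frac{N^4}{\mu^6},
\qquad
\sum_{h:\,\rho(h)>\mu}\rho(h)^2\lesssim N^2+\frac{N^4}{\mu^5}.
\]
\end{lemma}

\begin{proof}
The second bound follows from the first by summing over the ranges $2^j\mu<\rho(h)\le2^{j+1}\mu$ with $j\ge0$ and $2^j\mu<N$. In the first, $h=0$ contributes at most $N$. So let $H=\{h\ne0:\rho(h)>\mu\}$, and put $D=\lceil 8KLN/\mu^2\rceil$. For $h\in H$ and $q\in\Q_D$, the set
\[
B_q(h)=\{a\in A:|a-h|^2\equiv m \pmod q\}
\]
contains $A_h$ and depends only on $h$ modulo $q$.

Call $h\in H$ \emph{$q$-good} if $|B_q(h)\setminus A_h|\le2LN/D$. By (a), $\sum_q|B_q(h)\setminus A_h|\le LN$. Hence each $h\in H$ is $q$-good for at least half of the primes $q\in\Q_D$. If $h$ is $q$-good, then
\begin{equation}\label{good}
2K|B_q(h)|\le 2K\rho(h)+\mu^2/2\le\rho(h)^2.
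\end{equation}

Fix $q$. Let $h_1,\dots,h_t$, with $t\ge1$, be the $q$-good elements of one residue class modulo $q$. Let $B$ be their common set $B_q(h_i)$, and let $I=\sum_i\rho(h_i)$. By \eqref{good}, $I^2\ge2K|B|t^2$. Cauchy--Schwarz and Lemma~\ref{circle} give
\[
I^2=\Big(\sum_{a\in B}\sum_i1_{A_{h_i}}(a)\Big)^2
\le|B|\sum_{i,j}|A_{h_i}\cap A_{h_j}|
\le|B|(I+Kt^2)\le|B|I+\frac{I^2}2 .
\]
Thus $I\le2|B|$. By (b), each $a\in A$ lies in the set $B$ of at most $2q^3$ residue classes. Summing over the classes gives $\sum_{h\ q\text{-good}}\rho(h)\le4q^3N$. Averaging over $q\in\Q_D$, we obtain
\[
\sum_{h\in H}\rho(h)\lesssim D^3N\lesssim N+N^4/\mu^6.\qedhere
\]
\end{proof}

\section{The sieve inequality}

Put
\[
w=r_{s-1},\qquad M=\sum_xw(x)=N^{s-1},\qquad R(h)=\sum_xw(x)w(x+h).
\]
Let $d=3$ if $s=2$, and $d=4$ if $s\ge3$. The smaller value for $s=2$ reflects the fact that $w=1_A$ is then supported on the sphere.

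\begin{proposition}\label{key}
Suppose $\sqrt N\ge4K$. For every integer $1\le D\le\sqrt N$ and every $\mu>0$,
\[
E_s\lesssim D^{d-1}NE_{s-1}+\frac{\mu M^2}{D}+D^{d-2}\sum_{h:\,\rho(h)>\mu}R(h)\rho(h).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a reduction.} It suffices to bound the sum of $r_s(n)^2$ over those $n$ with $r_s(n)>0$ and
\begin{equation}\label{light}
(w*1_S)(n)\lesssim M/\sqrt N .
\end{equation}
Indeed, if $s=2$, then $w*1_S=\rho$, and we discard the $n$ with $\rho(n)>\sqrt N$. These include $n=0$. By \eqref{rho} and Lemma~\ref{rich} they contribute $\lesssim N^2=NE_1$, which is acceptable. If $s\ge3$, then \eqref{light} holds for all $n$, because $r_{s-2}\le N^{s-3}$ and Lemma~\ref{rich} give
\[
(w*1_S)(n)=\sum_hr_{s-2}(n-h)\rho(h)
\le N^{s-2}\sqrt N+N^{s-3}\sum_{\rho(h)>\sqrt N}\rho(h)\lesssim N^{s-3/2}.
\]

\emph{Step 2: Cauchy--Schwarz over cells.} A \emph{cell} is a residue class $C=x+q\Z^4$ with $q\in\Q_D$. For each cell, put
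\[
w(C)=\sum_{x\in C}w(x),\qquad
\lambda_C=D^{-d}+\frac{w(C)}M,\qquad
f_C(n)=\sum_{x\in C}w(x)1_A(n-x).
\]
Every lattice point lies in exactly $D$ cells, so $\sum_Cf_C(n)=Dr_s(n)$. Fix an $n$ retained in Step 1, and call $C$ \emph{active} if $f_C(n)>0$. We claim that
\begin{equation}\label{active}
\sum_{C\text{ active}}\lambda_C\lesssim1 .
\end{equation}

Every point $x$ of an active cell of modulus $q$ satisfies $|n-x|^2\equiv m\pmod q$. Also $|n-x|\le2s\sqrt m$ whenever $w(x)>0$. So by (a), a point $x$ with $w(x)>0$ lies in at most $L$ active cells unless $n-x\in S$. By \eqref{light} and $D\le\sqrt N$,
\[
\sum_{C\text{ active}}w(C)\le LM+D\,(w*1_S)(n)\lesssim M .
\]

It remains to show that there are $\lesssim D^d$ active cells. By (b), at most $2q^3$ cells of modulus $q$ are active, which suffices for $s\ge3$. If $s=2$, then $n\ne0$, and every active cell contains a point $x$ with $|x|^2=|n-x|^2=m$. Hence $2x\cdot n=|n|^2$. This fixes the integer $x\cdot n_0$, where $n_0$ is the primitive integer vector in the direction of $n$. Since $n_0\not\equiv0\pmod q$, fact (b) shows that at most $2q^2$ cells of modulus $q$ are active. Summing over $q\in\Q_D$ completes the proof of \eqref{active}.

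By Cauchy--Schwarz and \eqref{active},
\begin{equation}\label{cs}
D^2r_s(n)^2\lesssim\sum_C\frac{f_C(n)^2}{\lambda_C}.
\end{equation}

\emph{Step 3: summing over $n$.} By \eqref{rho}, $|(A+x)\cap(A+y)|\le\rho(x-y)$. So the sum of the right side of \eqref{cs} over all $n\in\Z^4$ is at most
\[
\sum_C\frac1{\lambda_C}\sum_{x,y\in C}w(x)w(y)\rho(x-y).
\]
Every pair $(x,y)$ is of at least one of the following three kinds.
\begin{itemize}
\item Pairs with $x=y$. Each lies in $D$ cells, and we have $1/\lambda_C\le D^d$ and $\rho(0)=N$. They contribute at most $D^{d+1}NE_{s-1}$.
\item Pairs with $\rho(x-y)\le\mu$. Since $w(C)/\lambda_C\le M$, they contribute at most $\mu M\sum_Cw(C)=\mu DM^2$.
\item Pairs with $x\ne y$ and $\rho(x-y)>\mu$. By (a), each lies in at most $L$ cells. They contribute at most $LD^d\sum_{\rho(h)>\mu}R(h)\rho(h)$.
\end{itemize}
Adding these bounds and dividing by $D^2$ proves the proposition.
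\end{proof}

\section{Proof of Theorem \ref{main}}

We may assume $N^{3/8}\ge4K$, since otherwise $E_s\le N^{2s}\lesssim1$. The exponents satisfy
\[
\theta_2=\frac14,\qquad \theta_s=\frac{2+7\theta_{s-1}}{25}\quad(s\ge3),\qquad \frac19<\theta_s\le\frac14 .
\]
We use induction on $s$.

Let $s=2$. Then $E_1=M=N$, and $R\le\rho$ by \eqref{rho}. Take $D=\lfloor N^{1/8}\rfloor$ and $\mu=N^{3/8}$. Proposition~\ref{key} and the second bound of Lemma~\ref{rich} give
\[
E_2\lesssim D^2N^2+\frac{\mu N^2}{D}+D\Big(N^2+\frac{N^4}{\mu^5}\Big)\lesssim N^{9/4}.
\]

Let $s\ge3$. Then $R(h)\le E_{s-1}$ by Cauchy--Schwarz. Take
\[
\alpha=\frac{9-6\theta_{s-1}}{25}\in\Big(0,\frac13\Big),\qquad
D=\lfloor N^\alpha\rfloor,\qquad
\mu=N^{1/2}D^{-1/6}\ge N^{4/9}\ge4K .
\]
The first bound of Lemma~\ref{rich} gives $\sum_{\rho(h)>\mu}\rho(h)\lesssim DN$. By Proposition~\ref{key} and the induction hypothesis,
\[
E_s\lesssim D^3NE_{s-1}+N^{2s-3/2}D^{-7/6}
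\lesssim N^{2s-2}\big(N^{3\alpha-1+\theta_{s-1}}+N^{1/2-7\alpha/6}\big).
\]
Both exponents in the bracket equal $(2+7\theta_{s-1})/25=\theta_s$. This completes the proof. \qed

\end{document}
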